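\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{On transience and the cover time of frogs on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time that the frog model needs to visit every vertex of the $d$-ary tree of height $n$. With a Poisson number of frogs of mean $\mu$ per vertex, this cover time is known to be of order $n\log n$ if $\mu\ge Cd^2$ and to be $\exp(\Theta(\sqrt n))$ if $\mu\le cd$. We prove that the transition between the two regimes is sharp, and that it occurs at the density $\mu_c(d)$ which separates transience from recurrence on the infinite tree. For every $\mu<\mu_c(d)$ the cover time is $\exp(\Theta(\sqrt n))$, and for every $\mu>\mu_c(d)$ it is $(2/\mu+o(1))\,n\log n$. The second statement holds for every recurrent i.i.d.\ configuration of finite mean. In particular, one frog per vertex covers the binary tree in time $(2+o(1))\,n\log n$.
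\end{abstract}

\section{Introduction}

The frog model $\FM(X,\eta)$ is a system of random walks on a graph $X$ with root $o$. At time $0$ one awake frog sits at $o$, and every other vertex $x$ is the home of $\eta(x)$ sleeping frogs, where the $\eta(x)$ are independent copies of a random variable $\eta$. Awake frogs perform independent simple random walks in discrete time, and the first visit to a vertex wakes all frogs there. We always assume that $\bar\eta:=\E\eta\in(0,\infty)$.

Fix $d\ge2$. Let $T_\infty$ be the rooted tree in which every vertex has $d$ children, and let $T_n$ consist of its vertices within distance $n$ of the root.

\begin{definition}
The model $\FM(T_\infty,\eta)$ is \emph{recurrent} if the root is almost surely visited infinitely often, and \emph{transient} if it is almost surely visited finitely often. The \emph{cover time} $\Cov_n$ is the first time at which $\FM(T_n,\eta)$ has visited every vertex of $T_n$.
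\end{definition}

Hoffman, Johnson and Junge showed in \cite{HJJ17} that $\FM(T_\infty,\eta)$ is always either recurrent or transient. They also proved that one frog per vertex is recurrent for $d=2$ and transient for $d\ge5$. For Poisson distributed $\eta$ with mean $\mu$ they found in \cite{HJJ16} a critical density $\mu_c(d)\in(0,\infty)$, with transience below it and recurrence above it. Johnson and Junge \cite{JJ} showed that $\mu_c(d)$ is of order $d$. Michelen and Rosenberg \cite{MR} obtained such a transition on Galton--Watson trees with at least two children per vertex, under a moment condition. M\"uller and Wiegel \cite{MW} found a transient phase on certain Galton--Watson trees with stretches and finite bushes. There the difficulty is that these parts of the tree send frogs back towards the root, so that the usual domination by a transient branching random walk fails.

On $T_n$ all frogs are sent back, and one would like to know what remains of the two phases. The question whether $\Cov_n$ is polynomial in $n$ goes back to Benjamini, see \cite{Hermon,HJJcover}. Hermon \cite{Hermon} proved for every fixed Poisson density that
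\begin{equation}\label{eq:hermon}
\Prob\bigl[\Cov_n\le e^{C\sqrt n}\bigr]\to1
\end{equation}
for some constant $C$. Building on \cite{HJJspread}, Hoffman, Johnson and Junge \cite{HJJcover} showed that the cover time is $\Theta(n\log n)$ if $\mu$ is a large multiple of $d^2$, and $\exp(\Theta(\sqrt n))$ if $\mu$ is a small multiple of $d$. This left open whether the transition is sharp, whether there are further phases in between, and how it is related to $\mu_c(d)$. Our main result answers these questions for all $\mu\ne\mu_c(d)$.

\begin{theorem}\label{thm:poisson}
Let $d\ge2$ and let $\eta$ be Poisson distributed with mean $\mu>0$.
\begin{enumerate}
\item[(a)] If $\mu>\mu_c(d)$, then $\Cov_n/(n\log n)\to2/\mu$ in probability.
\item[(b)] If $\mu<\mu_c(d)$, then $\Prob[e^{c\sqrt n}\le\Cov_n\le e^{C\sqrt n}]\to1$ for some $c,C>0$.
\end{enumerate}
\end{theorem}

Here $\log$ is the natural logarithm. The constant in (a) does not depend on $d$, and it stays bounded as $\mu$ decreases to $\mu_c(d)$. The theorem follows from \eqref{eq:hermon} and the next result.

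\begin{theorem}\label{thm:main}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If $\FM(T_\infty,\eta)$ is recurrent, then $\Cov_n/(n\log n)\to2/\bar\eta$ in probability.
\item[(b)] Suppose that $\eta$ has a finite exponential moment, and that for some $\eps>0$ the model on $T_\infty$ is transient after an independent Poisson number of frogs of mean $\eps$ has been added at each vertex. Then $\Prob[\Cov_n\ge e^{c\sqrt n}]\to1$ for some $c>0$.
\end{enumerate}
\end{theorem}

The model is transient whenever $\bar\eta<(d-1)^2/(4d)$, see \cite[Proposition 15]{HJJ16}. This bound exceeds $1$ for $d\ge6$. Together with recurrence on the binary tree it gives the following.

\begin{corollary}
Put one frog on each vertex. For $d=2$ we have $\Cov_n/(n\log n)\to2$ in probability. For $d\ge6$ we have $\Prob[\Cov_n\ge e^{c\sqrt n}]\to1$ for some $c>0$.
\end{corollary}

We do not determine the cover time at $\mu=\mu_c(d)$. Our proofs also use the symmetry of the tree, but we expect the picture to be more general.

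\begin{conjecture}
For a Galton--Watson tree with bounded offspring number, at least two, the cover time of the first $n$ generations is $\Theta(n\log n)$ above the critical density of \cite{MR} and $\exp(\Theta(\sqrt n))$ below it.
\end{conjecture}

Since no density is assumed to be large or small, all estimates have to come from the qualitative hypothesis. For part (a) we show that recurrence lets a subtree turn a packet of incoming frogs into a larger packet of outgoing frogs. Such packets are handed down the tree from one side branch to the next. The use of side branches, and of a bootstrap in their output, is inspired by \cite{HJJ17,HJJspread,MR}.

For part (b) we first show that the probability of visiting a vertex decays exponentially in its depth. Here we adapt the sharpness argument of Duminil-Copin and Tassion \cite{DCT}; for sharpness of survival of frogs with finite lifespan see \cite{ARHS}. The central step is then to prove that the total influence of the $j$th level on the root is exponentially small in $j$. This allows us to show that $O(\log t)$ further levels double the time $t$ during which a finite tree behaves like the infinite one. A multiscale induction on the height is also behind the low density result of \cite{HJJcover}.

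The paper is organized as follows. Section \ref{sec:branches} introduces branches and some basic tools, and Section \ref{sec:alternative} expresses recurrence and transience in terms of a single branch. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:fast} and \ref{sec:slow}. The random walk estimates are collected in Section \ref{sec:rw}. Unless stated otherwise, positive constants $c,C$ depend only on $d$ and the law of $\eta$, and may change from line to line.

\section{Branches}\label{sec:branches}

The \emph{depth} of a vertex is its distance from the root. In a finite tree its \emph{height} is its distance from the leaves. We write $T(w)$ for the subtree formed by $w$ and its descendants.

\begin{definition}
For $h\le\infty$, the \emph{branch} $B_h$ is the tree $T_h$ together with one more vertex, the \emph{top}, attached to the root. All vertices of $T_h$, including the root, hold independent copies of $\eta$ sleeping frogs. An \emph{entry} is an awake frog started at the root. A frog \emph{exits} when it steps to the top, and it is stopped there.
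\end{definition}

Every subtree $T(w)$ with $w\ne o$ forms a branch, whose top is the parent of $w$.

We assign to each frog in advance the path that it follows once it is awake. A \emph{chain} is a sequence of initial pieces of the paths of distinct frogs, where the first frog is awake and the home of each later frog is the endpoint of the preceding piece. Its \emph{duration} is its total number of steps. A vertex is visited by time $t$ if and only if some chain of duration at most $t$ ends there.

The \emph{cascade} $\cA(\gamma)$ of an awake frog $\gamma$ consists of $\gamma$ and all frogs woken by chains starting with $\gamma$. The cascade of several frogs is the union of their cascades. Removing frogs or stopping them early can only delay visits.

We often use the following consequence of the strong Markov property, a version of the stack construction of \cite{DF}. Move the frogs in any order that depends only on the past, fix an edge, and cut the paths whenever they cross it. The piece that follows the $k$th crossing in a given direction is a simple random walk, stopped at its next crossing, and it is independent of everything revealed before. We may therefore sample these pieces in advance as two i.i.d.\ \emph{stacks}, independent of the initial pieces of all frogs. The same can be done for several disjoint branches at once.

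The pieces in the downward stack are the entries of the branch below the edge. Suppose that this branch has been entered $u$ times by time $s$. Then every step made by time $\tau$ in the isolated branch, with the first $u$ entries started together, is made by time $s+\tau$ in the full process.

\begin{lemma}\label{lem:explore}
For each vertex $x$ let $F_x$ be an event of probability $r_x$ determined by the number and the paths of the frogs sleeping at $x$. Let $V$ be the set of vertices visited by a fixed time, and let $N$ be the number of $x\in V$ for which $F_x$ occurs. Then for $L>0$,
\[
\Prob\Bigl[\sum_{x\in V}r_x\ge L,\ N=0\Bigr]\le e^{-L},\qquad
\Prob\Bigl[\sum_{x\in V}r_x\ge L,\ N\le L/2\Bigr]\le e^{-L/8}.
\]
\end{lemma}

\begin{proof}
List $V$ as $x_1,x_2,\dots$ in the order of first visits, breaking ties by a fixed rule. The vertex $x_{k+1}$ is determined by the initially awake frogs and the frogs at $x_1,\dots,x_k$. Hence, for $q\in(0,1)$, the products $\prod_{i\le k}q^{\mathbf 1(F_{x_i})}e^{(1-q)r_{x_i}}$ form a supermartingale. Apply Markov's inequality with $q\to0$ and with $q=1/2$.
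\end{proof}

\section{Recurrence and transience in a branch}\label{sec:alternative}

Let $O(k)$ be the number of exits from $B_\infty$ with $k$ entries. A single walk from depth $j$ exits with probability $d^{-j-1}$.

\begin{lemma}\label{lem:resample}
If $\Prob[O(1)=0]=0$, then $O(1)=\infty$ almost surely on the event that the entry itself does not exit.
\end{lemma}

\begin{proof}
Suppose that with positive probability the entry does not exit and $O(1)<\infty$. On this event, consider the vertices that are visited when all frogs with an exiting path are removed. The set $F$ of removed frogs whose home is among these vertices is finite. Condition on the numbers of frogs and fix a value $F_0$ that $F$ takes with positive probability.

Remove only the frogs of $F_0$. Call a path \emph{safe} if, as an entry, it causes no exit and its cascade visits all homes of $F_0$. When $F=F_0$, the entry is safe. So with positive probability the remaining sleeping frogs are such that safe paths have positive measure. Given such a configuration, put the frogs of $F_0$ back. With positive probability the entry is safe, and each frog of $F_0$ walks straight to the root and then follows a safe path. Visited sets are connected, so the walks to the root wake no further frogs. Thus $O(1)=0$ with positive probability.
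\end{proof}

Let $\T$ be the homogeneous tree of degree $d+1$. Put independent copies of $\eta$ sleeping frogs on all its vertices, and one additional awake frog at a vertex $o$. Let $a_j$ be the probability that a given vertex at distance $j$ from $o$ is visited. The sequence $a_j$ is nonincreasing. With $k$ entries, a given vertex at depth $j$ of $B_\infty$ is visited with probability at most $ka_j$.

We use the zero-one law of Kosygina and Zerner \cite{KZ}. It states that on a transitive graph with an i.i.d.\ configuration, given $\eta(o)\ge1$, the process started by waking the frogs at $o$ visits $o$ infinitely often with probability $0$ or $1$.

\begin{proposition}\label{prop:alt}
\begin{enumerate}
\item[(a)] If $\FM(T_\infty,\eta)$ is recurrent, then with probability at least $1/2$ every edge of $B_\infty$ is crossed infinitely often in the process with one entry.
\item[(b)] If $\FM(T_\infty,\eta)$ is transient, then $\Prob[O(k)=0]>0$ for all $k$, and $a_j\to0$.
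\end{enumerate}
\end{proposition}

\begin{proof}
The first step of the initial frog on $T_\infty$ is an entry into a copy of $B_\infty$.

(a) The root of $T_\infty$ is almost surely visited again, so $\Prob[O(1)=0]=0$. By Lemma \ref{lem:resample}, the root of $B_\infty$ is visited infinitely often with probability at least $1-1/d$. The claim follows from the conditional Borel--Cantelli lemma.

(b) Now $O(1)<\infty$ almost surely, so $\Prob[O(1)=0]>0$ by Lemma \ref{lem:resample}. Given the sleeping frogs, the cascades of different entries are independent. Jensen's inequality gives $\Prob[O(k)=0]\ge\Prob[O(1)=0]^k>0$.

On $\T$, with positive probability all frogs from $o$ step to the same neighbour and cause no exit from the branch there. By the zero-one law, $o$ is almost surely visited finitely often. This then holds for a single frog started at $o$, and hence for any finite number of them.

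Suppose that $\inf_ja_j>0$. The visited fraction of the sphere of radius $j$ is nonincreasing in $j$ and has mean $a_j$, so its limit is positive with positive probability. On that event the sum of $d^{-\mathrm{dist}(o,x)}$ over the visited vertices $x$ is infinite. By Lemma \ref{lem:explore}, infinitely many frogs then hit $o$. This is a contradiction.
\end{proof}

\section{Fast covering in the recurrent phase}\label{sec:fast}

In this section $\FM(T_\infty,\eta)$ is recurrent.

\subsection{Doubling a packet}

When a branch is part of a larger tree, we prescribe a path of at most two steps from its top. A frog whose home is in the branch is \emph{passed on} if it follows this path directly after its first exit. Given the exit, this has probability at least $(d+1)^{-2}$.

For an integer $u\ge8$, we say that $\cP(h,u,\tau)$ holds if $B_h$ with $u$ entries passes on at least $2u$ frogs by time $\tau$ with probability at least $1-3e^{-c_0u}$. Here $c_0$ is the constant from the next lemma.

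\begin{lemma}\label{lem:amplify}
There are constants $c_0,C_1$ with the following property. Let $i=\lfloor\log_d(u/8)\rfloor\le h$, let $J\subset\{0,\dots,h-i\}$, and let $w|J|\ge C_1u$. Suppose that for every $j\in J$:
\begin{enumerate}
\item[(i)] in $B_{h-i}$ with one entry, a given vertex at depth $j$ is visited by time $s$ with probability at least $1/4$;
\item[(ii)] a walk in $B_h$ from depth $i+j$ exits within $s'$ steps with probability at least $wd^{-i-j}$.
\end{enumerate}
Then $\cP(h,u,s+s'+C_1u)$ holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:depth}(a), each entry reaches depth $i$ within $C(i+1)$ steps with probability at least $1/4$, and it arrives at a uniform vertex. The probability that at least half of the $d^i$ vertices receive no such arrival is at most $2^{d^i}(7/8)^u\le e^{-cu}$.

Otherwise, choose one arrival at each vertex that has one, and use it as an entry of the branch rooted there. These isolated branches are independent. For each of them take the fraction of its vertices at depth $j$ that are visited within time $s$, and average it over $j\in J$. By (i), this variable with values in $[0,1]$ has mean at least $1/4$. Since $d^i\ge u/(8d)$, Hoeffding's inequality shows that its average over the branches is at least $1/8$, except with probability $e^{-cu}$.

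For $x$ at depth $i+j$ with $j\in J$, let $F_x$ be the event that some frog from $x$ exits $B_h$ within $s'$ steps and is passed on. By (ii), the sum of $r_x$ over the vertices visited by time $C(i+1)+s$ is now at least
\[
\Prob[\eta\ge1]\,(d+1)^{-2}\,w|J|/16\ge4u
\]
if $C_1$ is large. Lemma \ref{lem:explore} completes the proof.
\end{proof}

By Lemma \ref{lem:depth}(b), condition (ii) holds with $w=1/(4d)$ and $s'=C(i+j+1)$ whenever $i+j<h$. So there are integers $C_2,C_3\ge1$ such that
\begin{equation}\label{eq:amp}
h>2C_2u\ \text{ and (i) for all }j\le C_2u\quad\Longrightarrow\quad\cP(h,u,s+C_3u).
\end{equation}

\subsection{Passing packets along a path}

Let $v_0,\dots,v_m$ be a downward path from the root of $B_h$ or of $T_n$. For $1\le i\le m$ let $S_i$ be a branch rooted at a child of $v_{i-1}$ other than $v_i$, and let $S_{m+1}$ be rooted at a child of $v_m$. Frogs from $S_i$ are passed on through $v_i$ into $S_{i+1}$. Given an integer $u_0\ge8$, put
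\[
u_k=2^ku_0,\qquad\delta_k=\sum_{l\ge k-1}3e^{-c_0u_l}\le Ce^{-c_0u_k/2}\qquad(k\ge1).
\]
A branch may fail to double small packets. In that case we build up a larger packet in the preceding branches.

\begin{lemma}\label{lem:relay}
Let $\kappa_1\ge\dots\ge\kappa_m\ge0$ be integers. Suppose that $\cP(\cdot,u_k,\tau_k)$ holds at the height of $S_i$ for all $k\le\kappa_i$. Then there are independent variables $L_i\in\{0,\dots,\kappa_i+1\}$ with $\Prob[L_i\ge k]\le\delta_k$ for $k\ge1$ and with the following property.

Let $l_i$ be integers with $L_i\le l_i\le\kappa_i$, and let $k^*=\max_i(l_i-i+1)$. If $S_1$ has been entered $u_{k^*}$ times by time $s$, then $S_{m+1}$ has been entered $u_{l_m+1}$ times by time
\[
s+\sum_{i=1}^m\sum_{k=0}^{l_i}\tau_k .
\]
\end{lemma}

\begin{proof}
Use a stack of entries for each $S_i$. Let $G_{i,k}$ be the event that the isolated branch $S_i$, with its first $u_k$ entries, passes on at least $u_{k+1}$ frogs by time $\tau_k$. Let $L_i$ be the least $k\ge0$ such that $G_{i,l}$ occurs for all $k\le l\le\kappa_i$. These variables are independent and satisfy the tail bound.

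Put $k_i=\max_{i\le i'\le m}(l_{i'}-i'+i)$. Then $L_i\le k_i\le\kappa_i$ and $k_{i+1}\le k_i+1$. Moreover $k_1=k^*$ and $k_m=l_m$. Once $S_i$ has been entered $u_{k_i}$ times, it takes at most $\tau_{k_i}$ further steps until $S_{i+1}$ has been entered $u_{k_i+1}$ times. So the total time is at most $s+\sum_i\tau_{k_i}$. Indices $i$ with the same maximizer $i'$ have distinct values $k_i\in\{0,\dots,l_{i'}\}$, which gives the stated bound.
\end{proof}

\begin{proposition}\label{prop:speed}
There are constants $A,h_1$ such that for all finite $h$ and $0\le j\le h-h_1$, a given vertex at depth $j$ of $B_h$ with one entry is visited by time $A(j+1)$ with probability at least $1/4$.
\end{proposition}

\begin{proof}
We first fix the constants. Let $C_4=2C_2+C_3$. Choose $u_0$ so large that
\begin{equation}\label{eq:u0}
C_4\sum_{k\ge1}u_k\delta_k\le\frac1{20},\qquad
\sum_{k\ge1}\delta_k+\sum_{r\ge0}\delta_{\kappa(r)+1}\le\frac1{20},
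\end{equation}
where $\kappa(r)$ is the largest $k\ge1$ with $2C_2u_k\le r$, or $0$ if there is none. This is possible because $u_{\kappa(r)}\ge\max\{u_0,r/(4C_2)\}$.

By Proposition \ref{prop:alt}(a) there is a time $s_0$ such that the following event has probability at least $0.45$ in $B_\infty$ with one entry: by time $s_0$, all vertices of depth at most $C_2u_0$ have been visited, and each child of the root has been entered $u_0$ times. The same is true in $B_h$ for $h>s_0$. Put
\[
h_1=s_0+2C_2u_0+1,\qquad\tau_0=s_0+C_3u_0,\qquad A=20\tau_0,\qquad\tau_k=C_4Au_k\quad(k\ge1).
\]

We use induction on $h$. The claim is empty for $h<h_1$ and trivial for $j=0$. Let $h_1\le h'<h$. By \eqref{eq:amp} and the choice of $s_0$, the property $\cP(h',u_0,\tau_0)$ holds. By \eqref{eq:amp} and the induction hypothesis, $\cP(h',u_k,\tau_k)$ holds for $1\le k\le\kappa(h'-h_1)$. So Lemma \ref{lem:relay} applies to the path to the given vertex, with $m=j$ and $\kappa_i=\kappa(h-i-h_1)$.

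By \eqref{eq:u0}, with probability at least $0.95$ we have $L_i\le\min\{\kappa_i,i-1\}$ for all $i$. We can then take $l_i=L_i$, which gives $k^*=0$. The variables $Y_i=\sum_{k\le L_i}\tau_k$ have mean at most $\tau_0+A/20=A/10$. Hence $\sum_iY_i\le Aj$ with probability at least $0.9$. Altogether, $v_j$ is visited by time $s_0+Aj\le A(j+1)$ with probability at least $0.45-0.05-0.1>1/4$.
\end{proof}

The next statement also uses the frogs that are reflected at the leaves.

\begin{corollary}\label{cor:packets}
There is a constant $A'\ge1$ such that $\cP(h,u,A'u)$ holds whenever $8\le u\le d^h/A'$.
\end{corollary}

\begin{proof}
If $2C_2u\le h-h_1$, use \eqref{eq:amp} and Proposition \ref{prop:speed}. Otherwise $h+1\le Cu$. Let $A''\ge d^{h_1}$ be a large constant and let $u\le d^h/A''$, so that $i\le h-h_1$ in Lemma \ref{lem:amplify}. Apply that lemma with $J=\{h-i-h_1\}$, $s=A(h+1)$ and $s'=A''u$. Condition (i) is Proposition \ref{prop:speed}. Lemma \ref{lem:depth}(c) gives (ii) with $w=cA''ud^{-h_1}$, and this is at least $C_1u$ if $A''$ is large.
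\end{proof}

\subsection{Waking almost all frogs}

\begin{proposition}\label{prop:almostall}
Fix $\eps,\eps_1\in(0,1)$ and an integer $h_*\ge0$. Let $t=t(n)\le n^2$ satisfy $t/n\to\infty$, and put $H=\lceil\log_dt\rceil+h_*$. With probability tending to one, in every subtree $T(w)\subset T_n$ of height $H$ at most $\eps_1|T(w)|$ vertices are unvisited at time $\eps t$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $\eps,\eps_1,h_*$. Let $u_0=8$, $\tau_k=A'u_k$ and $\delta=\eps/(8A')$. Let $\kappa$ be maximal with $u_\kappa\le\delta t$. By Corollary \ref{cor:packets}, $\cP(h,u_k,\tau_k)$ holds for all $h\ge H$ and $k\le\kappa$.

\emph{At the root.} Consider the branch at a child of the root, and let it pass on its frogs back into itself. Except with probability $\delta_{k_0+1}$, it doubles each of the packets $u_{k_0},\dots,u_\kappa$. In that case, once it has been entered $u_{k_0}$ times, it reaches $u_\kappa$ entries within $2A'u_\kappa\le\eps t/4$ further steps. For fixed $k_0$, recurrence shows that the time until all children of the root have been entered $u_{k_0}$ times is tight in $n$. Since $k_0$ is arbitrary, with probability tending to one all children of the root have been entered $u_\kappa$ times by time $\eps t/3$. Call this event $\Omega_0$.

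\emph{Down the tree.} Fix $w$ and apply Lemma \ref{lem:relay} with $S_{m+1}=T(w)$ and all $\kappa_i=\kappa$. The probability that some $L_i$ exceeds $\kappa$ is at most $Cne^{-ct}$. The independent variables $Y_i=\sum_{k\le L_i}\tau_k\le2A'u_{L_i}$ have a uniformly bounded exponential moment, so
\[
\Prob\Bigl[\sum_iY_i>\eps t/4\Bigr]\le C^ne^{-ct}.
\]
Take $l_i=L_i$ for $i<m$ and $l_m=\kappa$. On $\Omega_0$, outside an event of probability $o(d^{-n})$, the branch $T(w)$ has been entered more than $\delta t$ times by time $5\eps t/6$.

\emph{Inside $T(w)$.} Choose $r_*$ with $d^{-r_*}\le\eps_1/2$. A set $U$ of more than $\eps_1|T(w)|$ vertices of $T(w)$ contains at least a fraction $\eps_1/2$ of the vertices at some height $r\le r_*$. An entry reaches a leaf within $C(H+1)$ steps with probability at least $1/4$. In that case let $\Gamma$ be the set it visits in the next $s_1<H$ steps, and otherwise let $\Gamma=\emptyset$. The automorphisms of $T(w)$ act transitively on each level, so
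\[
\E|\Gamma\cap U|\ge\frac{\eps_1}{8}\min_{r\le r_*}m_r(s_1),
\]
where $m_r(s_1)$ is the mean number of distinct vertices of height $r$ visited in $s_1$ steps from a leaf. This number does not depend on $n>s_1$. It tends to infinity with $s_1$, because the limit of $T_n$ seen from a leaf is a tree with one end, hence recurrent, and has infinitely many vertices of each height. As $|T(w)|\le Ct$, we can fix $s_1$ such that $\E|\Gamma\cap U|\ge2|T(w)|/(\delta t)$ for every such $U$.

Reveal the first $\lceil\delta t\rceil$ entries one by one. As long as the set they have missed is larger than $\eps_1|T(w)|$, the next one contributes a bounded number of new vertices with conditional mean at least $2|T(w)|/(\delta t)$. The total contribution is at most $|T(w)|$. By Azuma's inequality, the missed set is still that large at the end with probability at most $e^{-ct}=o(d^{-n})$. This last stage takes $O(\log t)$ steps, and a union bound over $w$ finishes the proof.
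\end{proof}

\subsection{The last leaf}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
For a leaf $\ell$ and a time $t$, let $p(x)$ be the probability that a walk from $x$ hits $\ell$ within $t$ steps. Put $\lambda=t/(2\log_dt)$. Fix $\eps\in(0,1)$. For $t=\lfloor(1\pm\eps)(2/\bar\eta)\,n\log n\rfloor$ we have
\[
\bar\eta\lambda=(1\pm\eps+o(1))\,n\log d .
\]
We use the estimates (a)--(e) of Lemma \ref{lem:leaf}.

\emph{Upper bound.} Take the plus sign. Let $H$ be as in Proposition \ref{prop:almostall}, let $w$ be the ancestor of $\ell$ at height $H$, and let $V$ be the set visited by time $\eps t$. Let $F_x$ be the event that some frog from $x$ hits $\ell$ within its first $t$ steps. Given $\eps_2>0$, there is $\vartheta>0$ such that
\[
r_x=1-\E(1-p(x))^\eta\ge(1-\eps_2)\bar\eta\,p(x)\qquad\text{if }p(x)\le\vartheta .
\]
By (d), only $o(t)$ vertices have $p(x)>\vartheta$. If $|T(w)\setminus V|\le\eps_1|T(w)|$, then (a), (b) and (c) give
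\[
\sum_{x\in V}r_x\ge(1-\eps_2)\bar\eta\lambda\Bigl(1-Cd^{-h_*}-C\sqrt{\eps_1d^{h_*}}-o(1)\Bigr).
\]
Choose $\eps_2$, then $h_*$, and then $\eps_1$, so that this is at least $(1+\eps/2)\,n\log d$ for large $n$. By Lemma \ref{lem:explore}, the probability that $|T(w)\setminus V|\le\eps_1|T(w)|$ and that $\ell$ is unvisited at time $(1+\eps)t$ is at most $d^{-(1+\eps/2)n}$. Summing over the $d^n$ leaves and using Proposition \ref{prop:almostall}, we obtain $\Prob[\Cov_n\le(1+\eps)t]\to1$.

\emph{Lower bound.} Take the minus sign, and now put $H=\lceil3\log_dt\rceil$. Choose one leaf $\ell_w$ below each vertex $w$ of height $H$. Let $I_w$ be the event that no frog with home in $T(w)\setminus\{\ell_w\}$ hits $\ell_w$ within its first $t$ steps. These events are independent. By Jensen's inequality and (a), (d), (e), for every fixed $\vartheta\in(0,1)$,
\[
-\log\Prob[I_w]\le-\bar\eta\sum_{x\ne\ell_w}\log(1-p(x))
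\le\frac{(1+o(1))\bar\eta\lambda}{1-\vartheta}+\frac{C\lambda\log\log t}{\vartheta^2\log t}.
\]
Thus $\Prob[I_w]\ge d^{-(1-\eps/2)n}$ for large $n$. There are $d^{n-H}$ choices of $w$, so the number $N$ of events $I_w$ that occur is binomial with mean tending to infinity.

Let $I'_w$ be the event that some frog starting outside $T(w)$ hits $\ell_w$ within its first $t$ steps. It is independent of $I_w$, and it has probability $o(1)$ by (c). So the mean number of $w$ for which both events occur is $o(\E N)$. With probability tending to one there is therefore a $w$ for which $I_w$ occurs and $I'_w$ does not. Then $\ell_w$ is unvisited at time $t$.
\end{proof}

\section{Slow covering in the transient phase}\label{sec:slow}

We now work under the assumptions of Theorem \ref{thm:main}(b). Let $\eta_\xi$ be the sum of $\eta$ and an independent Poisson variable of mean $\xi$. The model with $\eta_\xi$ is transient for $\xi\le\eps$. Additional frogs can only decrease the cover time, so it suffices to prove the theorem for $\eta_\xi$ with one value of $\xi$.

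Let $\zeta>0$ satisfy $\E e^{\zeta\eta}<\infty$. Suppose that each frog with home $x$ is marked independently with probability $p_x$. By convexity, the number $N$ of marked frogs satisfies
\begin{equation}\label{eq:mgf}
\E e^{\zeta N}\le\prod_x\bigl(1+p_x(\E e^{\zeta\eta_\xi}-1)\bigr)\le\exp\Bigl(C\sum_xp_x\Bigr).
\end{equation}

\subsection{Exponential decay of visits}

\begin{proposition}\label{prop:decay}
For $\xi\le\eps/2$ we have $a_j(\xi)\le Ce^{-cj}$.
\end{proposition}

\begin{proof}
Fix a ray $o=z_0,z_1,\dots$ in $\T$ and an integer $j\ge1$. For finite $\Lambda\subset\T$, let $a_m^\Lambda$ be the probability that $z_m$ is visited when there are sleeping frogs only in $\Lambda$. We write $P_x,E_x$ for a single walk $\gamma$ from $x$, and we identify $\gamma$ with its range.

Let $Z$ be a finite set containing $z_j$. Call a vertex \emph{blocked} if the path of some frog sleeping there meets $Z$. Let $W_Z$ be empty if the initial frog meets $Z$. Otherwise let $W_Z$ be the set visited after the frogs at blocked vertices have been removed. Put
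\[
\varphi(Z)=P_o[\gamma\text{ meets }Z]+\sum_{x\in\Lambda}\Prob[x\in W_Z]\,P_x[\gamma\text{ meets }Z].
\]

\subsubsection*{Small $\varphi$ implies decay}
We claim that, with a constant $C_0$ that is uniform in $\xi\le\eps$,
\begin{equation}\label{eq:phi}
a^\Lambda_{j+m}\le C_0\,\varphi(Z)\,a_m\qquad(m\ge0).
\end{equation}
Put $y=z_{j+m}$. For $S\subset\T$ let $\Theta(S)$ be the probability that $y$ is visited if all of $\T$ carries sleeping frogs and $S$ is declared visited at time $0$. The function $\Theta$ is monotone and subadditive, and $E_x\Theta(\gamma)=a_{\mathrm{dist}(x,y)}$. Let $D$ be the component of $o$ in $\T\setminus\{z_j\}$. We first show that
\begin{equation}\label{eq:theta}
E_x[\Theta(\gamma);\gamma\text{ meets }Z]\le4a_m\,P_x[\gamma\text{ meets }Z]\qquad(x\in D).
\end{equation}
This is clear for $x\in Z$. Otherwise, condition on the first vertex $w$ of $Z$ on $\gamma$ and on the preceding vertex $w'\in D$. The path after $w$ is a simple random walk and contributes at most $a_m$. The path up to $w'$ is a bridge in $\T\setminus Z$, in the sense of Lemma \ref{lem:bridge}. Cut it at its last visit to the vertex $p$ of the geodesic $[x,w']$ that is nearest to $y$. The first part is a reversed bridge from $p$ to $x$. The second is a bridge from $p$ to $w'$ without its initial loop.

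By Lemma \ref{lem:bridge}, each part is stochastically contained in a walk from $p$ that is conditioned to escape along a fixed ray whose first step does not point to $y$. These rays are equivalent under the automorphisms fixing $p$ and $y$, and together they have probability $d/(d+1)$. So each part contributes at most $\frac{d+1}{d}a_m$, which proves \eqref{eq:theta}.

By \eqref{eq:theta}, the event that the initial frog meets $Z$ contributes at most $4a_mP_o[\gamma\text{ meets }Z]$ to $a^\Lambda_{j+m}$. On its complement, explore $W_Z\subset D$ by revealing the frogs at its vertices. A chain to $y$ contains a last frog with home $x\in W_Z$. The vertex $x$ is blocked, and the later frogs of the chain have not been revealed. Hence the remaining contribution is at most
\[
\sum_{x\in\Lambda}\Prob[x\in W_Z]\;\E[\Theta(\Gamma_x);x\text{ blocked}],
\]
where $\Gamma_x$ is the union of the paths of the frogs at $x$. Here we used that the event $x\in W_Z$ does not depend on these frogs. By subadditivity and \eqref{eq:theta}, the last expectation is at most $(4\E\eta_\xi+\E\eta_\xi^2)\,a_m\,P_x[\gamma\text{ meets }Z]$. This proves \eqref{eq:phi}.

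\subsubsection*{Construction of a set with small $\varphi$}
Let $\cZ$ be the smallest set that contains $z_j$ and every $x\in\Lambda$ with a sleeping frog whose path meets $\cZ$. Then $z_j$ is visited if and only if the initial frog meets $\cZ$. Differentiating the Poisson weights gives
\[
\frac{d}{d\xi}a_j^\Lambda=\E\sum_{x\in\Lambda}\mathbf 1\{x\text{ is visited and }z_j\text{ is not}\}\,P_x[\gamma\text{ meets }\cZ].
\]
Given $\cZ=Z$, the configurations at the vertices outside $Z$ are independent, each conditioned not to be blocked. If the initial frog avoids $Z$, the visited set therefore stochastically contains $W_Z$. It follows that $\E\varphi(\cZ)\le a_j^\Lambda+\frac{d}{d\xi}a_j^\Lambda$.

We insert this in \eqref{eq:phi}, integrate, and let $\Lambda$ increase to $\T$. Monotone convergence yields
\[
\int_{\eps/2}^{\eps}\sup_{m\ge0}\frac{a_{j+m}(\xi)}{a_m(\xi)}\,d\xi\le C_0(1+\eps)\,a_j(\eps).
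\]
The right side tends to $0$ by Proposition \ref{prop:alt}(b). So for some $j$ and some $\xi\ge\eps/2$ the supremum is at most $1/2$. This gives exponential decay at that $\xi$, and hence at all smaller values.
\end{proof}

Consequently $R(\xi):=\E O(1)\le\frac1d\bigl(1+\E\eta_\xi\sum_ja_j(\xi)\bigr)$ is finite on $[0,\eps/2]$. It is nondecreasing, so it is differentiable almost everywhere. \emph{From now on we fix $\xi\in(0,\eps/2)$ at which $R$ is differentiable, and we write $\eta$ for $\eta_\xi$.}

\subsection{The influence of a deep frog}

Let $v_0,v_1,\dots$ be a ray from the root of $B_\infty$. For $j\ge1$, the \emph{slab} $D_j$ is obtained from $B_\infty$ by removing the sleeping frogs of $T(v_j)$ and stopping walks also at $v_j$, the \emph{bottom}. Let $\gamma$ and $\sigma$ be two additional frogs in $D_j$, started at $v_0$ and at $v_{j-1}$.

\begin{definition}
Let $E_j=E_j(\gamma,\sigma)$ be the event that some frog of $\cA(\gamma)$ ends at the bottom and some frog of $\cA(\sigma)\setminus\cA(\gamma)$ ends at the top. Let $E_j^K$ be the event that, in addition, at most $K$ frogs of $\cA(\gamma)$ end at the bottom. Put
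\[
\iota_j=d^j\,\Prob[E_j],\qquad\iota_j^K=d^j\,\Prob[E_j^K].
\]
\end{definition}

Thus $E_j$ says that an entry reaches $v_j$, and that a frog sent back from there would cause a new exit. The factor $d^j$ accounts for all vertices of that depth.

\begin{proposition}\label{prop:influence}
We have $\iota_j\le Ce^{-cj}$.
\end{proposition}

We prove summability first, and improve it by cutting the slab at an edge that is crossed only a few times.

\begin{lemma}\label{lem:summable}
For every $K$ we have $\sum_j\iota_j^K<\infty$.
\end{lemma}

\begin{proof}
Let $\Delta_x\ge0$ be the increase of $O(1)$ caused by one more sleeping frog at $x$. For finite $F$ we have $R(\xi+\delta)\ge R(\xi)+\delta e^{-\delta|F|}\sum_{x\in F}\E\Delta_x$. Therefore $\sum_x\E\Delta_x\le R'(\xi)$.

Take $x=v_{j-1}$, and let $\gamma$ be the entry and $\sigma$ the added frog. Suppose that $E_j^K$ occurs and that the first $K$ entries of $T(v_j)$ cause no exit from it. These two events are independent. Without $\sigma$, the frogs that are awake in the slab are then exactly those of $\cA(\gamma)$, and they visit $x$. Hence $\Delta_x\ge1$. Summing over the $d^{j-1}$ vertices of depth $j-1$ and over $j$ gives
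\[
\Prob[O(K)=0]\sum_j\iota_j^K\le d\,R'(\xi).
\]
The first factor is positive by Proposition \ref{prop:alt}(b).
\end{proof}

\begin{lemma}\label{lem:crossings}
Let $M_i$ be the number of crossings of the edge $v_{i-1}v_i$ by the frogs of $\cA(\gamma)\cup\cA(\sigma)$ in $D_j$. There is $K$ such that for all $j\ge12$,
\[
\Prob\bigl[M_i>K\text{ for all integers }i\in[j/3,2j/3]\bigr]\le(de)^{-j}.
\]
\end{lemma}

\begin{proof}
We first show that $Y=\sup_{k\ge0}(O(k)-3k/4)$ has an exponential tail. Let $y\ge0$ and $r=\lceil c_1(k+y)\rceil$ with $c_1$ small. The exits counted by $O(k)$ are of three kinds.
\begin{itemize}
\item The number of entries that exit is binomial with parameters $k$ and $1/d\le1/2$. It exceeds $5k/8+y/2$ with probability at most $e^{-c(k+y)}$.
\item Consider all frogs with home at depth less than $r$ and an exiting path, awake or not. By \eqref{eq:mgf}, their number exceeds $k/8+y/2$ with probability at most $e^{Cr-\zeta(k+y)/8}$.
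\item The mean number of woken frogs with home at depth at least $r$ that exit is at most $k\bar\eta\sum_{l\ge r}a_l\le Cke^{-cr}$.
\end{itemize}
So $\Prob[O(k)>3k/4+y]\le Ce^{-c(k+y)}$, and we can sum over $k$.

The vertices $v_0,\dots,v_{j-1}$ carry $(d-1)j$ side branches $b$. Their stacks define independent copies $O_b,Y_b$ of $O,Y$. Move the frogs on these vertices one step at a time, and after each entry into a side branch add all the resulting exits. Let $k_b$ be the number of entries into $b$ so far. Each entry uses up one frog, so at every stage
\[
\sum_bk_b\le2+\sum_{i<j}\eta(v_i)+\sum_bO_b(k_b),
\quad\text{and hence}\quad
\sum_bk_b\le4\Bigl(2+\sum_{i<j}\eta(v_i)+\sum_bY_b\Bigr).
\]
Each step from one of $v_0,\dots,v_{j-1}$ enters a side branch with probability at least $1/3$, independently of the past. Two Chernoff bounds now show that, for large $K$, there are more than $Kj/4$ such steps with probability at most $(de)^{-j}$. Their number is at least $\sum_{i<j}M_i$, and $[j/3,2j/3]$ contains at least $j/4$ integers.
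\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:influence}]
Take $K$ from Lemma \ref{lem:crossings}, and let $1\le i<j$. The edge $v_{i-1}v_i$ cuts $D_j$ into an upper copy of $D_i$ and a lower copy of $D_{j-i}$. Let $\gamma_1,\gamma_2,\dots$ be the downward stack at this edge and $\sigma_1,\sigma_2,\dots$ the upward stack. In a first stage run the cascade of $\gamma$. In a second stage run $\sigma$ and the further frogs it wakes. Suppose that $E_j$ occurs and $M_i\le K$.

In the upper slab, the cascade of $\gamma$ reaches the bottom with at most $K$ frogs. Some path of the second stage ends at the top. Tracing its chain back to the cut, we see that it belongs to the upper cascade of some $\sigma_k$ with $k\le K$. It does not belong to the upper cascade of $\gamma$, which was run in the first stage. So $E_i^K(\gamma,\sigma_k)$ occurs in the upper slab.

In the lower slab, the cascade of some $\gamma_l$ with $l\le K$, used in the first stage, reaches the bottom. The first upward crossing of the second stage is made by a frog in the lower cascade of $\sigma$. This frog was not awake in the first stage, so it is not in the lower cascade of $\gamma_l$. Thus $E_{j-i}(\gamma_l,\sigma)$ occurs in the lower slab. If $E_j^K$ occurs, then so does $E^K_{j-i}(\gamma_l,\sigma)$.

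For fixed $k$ and $l$, the events in the two slabs are independent. With Lemma \ref{lem:crossings} we obtain, for $j\ge12$,
\begin{equation}\label{eq:conv}
\iota^K_j\le K^2\!\!\sum_{j/3\le i\le2j/3}\!\!\iota_i^K\iota^K_{j-i}+e^{-j},\qquad
\iota_j\le K^2\!\!\sum_{j/3\le i\le2j/3}\!\!\iota_i^K\iota_{j-i}+e^{-j}.
\end{equation}
Put $b=1/(16K^2)$. By Lemma \ref{lem:summable} there is $j_0\ge4$ with $\sum_{j\ge j_0}(\iota_j^K+(2/e)^j)\le b$. Let $q=2^{1/(3j_0)}$ and $Q_m=\sum_{j=j_0}^m\iota_j^Kq^j$. Using the first inequality in \eqref{eq:conv} for $j\ge3j_0$, we get
\[
Q_m\le2b+K^2Q_{m-1}^2+b .
\]
By induction $Q_m\le4b$ for all $m$, so $\iota_j^K$ decays exponentially. The second inequality in \eqref{eq:conv} now gives $\iota_j\le Cq^{-j/3}\max_{i<j}\iota_i+e^{-j}$. This shows first that $\iota_j$ is bounded, and then that it decays exponentially.
\end{proof}

\subsection{From the infinite tree to finite trees}

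\subsubsection*{Construction of the shadow process}
Regard $B_h$, $h\ge1$, as a subset of $B_\infty$. To each visit of a path in $B_h$ to a leaf we attach an independent walk on $B_\infty$ started at that leaf. The \emph{shadow} of the path from time $m$ follows the path from time $m$ until it is at a leaf, and then follows the attached walk. The shadow from a stopping time is a simple random walk on $B_\infty$.

Put independent sleeping frogs below the leaves, with paths in $B_\infty$. The \emph{shadow process} is the frog model on $B_\infty$ in which the entry and the frogs of $B_h$ follow their shadows from time $0$.

\begin{definition}
Consider a chain in $B_h$ from the entry to the top. It is \emph{regular} if its last piece contains no leaf and belongs to a frog that is eventually awake in the shadow process. Let $e_h(t)$ be the probability that there is an irregular chain from the entry to the top of duration at most $t$.
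\end{definition}

Clearly $e_h(t)=0$ for $h>t$.

\begin{lemma}\label{lem:recursion}
For all sufficiently large integers $t$ and all $h,j\ge1$,
\begin{align}
e_{h+j}(t)&\le t^6\iota_j\,e_h(t)+\bigl(d^jt^3e_h(t)\bigr)^2+d^je^{-t},\label{eq:contract}\\
e_{h+j}(2t)&\le t^3\iota_j+d^jt^3e_h(t)+d^je^{-t}.\label{eq:double}
\end{align}
Moreover, a given vertex at depth $j-1$ of $B_{h+j}$ with one entry is visited by time $t$ with probability at most
\begin{equation}\label{eq:visit}
a_{j-1}+d^jt^3e_h(t)+d^je^{-t}.
\end{equation}
\end{lemma}

\begin{proof}
Run all paths in $B_{h+j}$ simultaneously, as if all frogs were awake. For each vertex $y$ at depth $j$, this defines the two stacks at the edge above $y$. Each piece of a path carries its attached walks.

By reversibility, the mean number of frogs that cross a given edge within their first $2t$ steps is at most $Ct$. Each of them crosses it at most $2t$ times. By \eqref{eq:mgf}, the probability of more than $t^3$ such crossings is at most $e^{-t}$ for large $t$. At the cost of $d^je^{-t}$, we may thus assume that chains of duration at most $2t$ use only the first $t^3$ pieces of each stack.

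Call $y$ \emph{bad} if, in the branch $T(y)$, one of the first $t^3$ entries starts an irregular chain of duration at most $t$. These events are independent for different $y$, and each has probability at most $t^3e_h(t)$.

An \emph{excursion} of a chain is its part from a step into some $T(y)$ until the next step out of it. This is a chain in the branch $T(y)$, and as such it is regular or irregular. An irregular excursion of duration at most $t$ can occur only if $y$ is bad. We use the following observation.

\begin{quote}
$(*)$ Consider a part of a chain that starts at depth less than $j$, with frog $f$ at time $m$ of its path, and all of whose excursions are regular. Outside the excursions, this part runs along shadows in the cascade of the shadow of $f$ from time $m$, before these shadows have reached a leaf.
\end{quote}

This follows by induction along the chain. The property is preserved by steps from depth less than $j$, and by changing to a frog whose home is the current vertex. At the start of an excursion into $T(y)$, the shadow of the entry is the remainder of the current shadow. So the shadow process of this entry in $T(y)$ is part of the cascade, and regularity restores the property at the end of the excursion. If the part of the chain avoids some $T(y')$, the same argument applies to the cascade in the slab with bottom $y'$.

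By $(*)$, if no vertex is bad, then every vertex at depth $j-1$ that is visited by time $t$ is also visited by the shadow process. This gives \eqref{eq:visit}. Also by $(*)$, an irregular chain to the top of $B_{h+j}$ has an irregular excursion.

Suppose that such a chain has duration at most $2t$, and that all its irregular excursions lie in one branch $T(y)$. Consider the slab with bottom $y$, in which the frogs follow their shadows. Let $\gamma$ be the shadow of the entry, and let $\sigma_k$ be the shadow of the $k$th piece of the upward stack at $y$.
\begin{itemize}
\item Apply $(*)$ up to the first step of the chain into $T(y)$. It shows that a frog of $\cA(\gamma)$ ends at the bottom.
\item Apply $(*)$ after the last step out of $T(y)$. It shows that the final exit is made by a member of $\cA(\sigma_k)$ for some $k\le t^3$.
\item This member is either $\sigma_k$ itself, or a sleeping frog of the slab whose piece of the chain contains no leaf. In the second case it is not in $\cA(\gamma)$, since otherwise the chain would be regular.
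\end{itemize}
So $E_j(\gamma,\sigma_k)$ occurs for some $k\le t^3$. Call this event $E(y)$. It has probability at most $t^3d^{-j}\iota_j$. It is determined by the pieces of paths outside $T(y)$, and is therefore independent of the event that $y$ is bad.

If there is an irregular chain of duration at most $t$, then either two vertices are bad, or $E(y)$ occurs for a bad vertex $y$. This gives \eqref{eq:contract}. A chain of duration at most $2t$ has at most one excursion that lasts longer than $t$. So if it is irregular, then either some vertex is bad or some $E(y)$ occurs. This gives \eqref{eq:double}.
\end{proof}

\subsubsection*{Doubling the time}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
By Propositions \ref{prop:decay} and \ref{prop:influence}, there is $\beta\in(0,1]$ such that $\iota_j$ and $a_{j-1}$ are at most $d^{-\beta j}$ for large $j$. Put
\[
\alpha_0=56/\beta,\qquad\alpha_1=(\alpha_0+4)(1+1/\beta).
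\]
Write $S(h,t,\alpha)$ for the statement that $e_{h'}(t)\le t^{-\alpha}$ for all $h'\ge h$. Below, $t\ge t_0$ for a sufficiently large integer $t_0$.

Suppose that $S(h,t,\alpha)$ holds with $\alpha_0\le\alpha\le\alpha_1$. Take $j=\lceil\frac\alpha4\log_dt\rceil$. The right side of \eqref{eq:contract} is at most
\[
t^{6-\alpha-\beta\alpha/4}+d^2t^{6-3\alpha/2}+d\,t^{\alpha/4}e^{-t}\le t^{-\alpha(1+\beta/8)},
\]
because $\beta\alpha/8\ge7$. After a bounded number of such steps we find that
\begin{equation}\label{eq:improve}
S(h,t,\alpha_0)\quad\Longrightarrow\quad S(h+C\log t,\,t,\,\alpha_1).
\end{equation}
Next suppose that $S(h,t,\alpha_1)$ holds, and take $j=\lceil\beta^{-1}(\alpha_0+4)\log_dt\rceil$. Then the right side of \eqref{eq:double} and the bound \eqref{eq:visit} are both at most
\begin{equation}\label{eq:final}
(d+2)\,t^{-\alpha_0-1}\le(2t)^{-\alpha_0}.
\end{equation}
Altogether, $S(h,t,\alpha_0)$ implies $S(h+C\log t,2t,\alpha_0)$.

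The statement $S(t_0+1,t_0,\alpha_0)$ is trivially true. By induction and \eqref{eq:improve}, $S(Ck^2,2^kt_0,\alpha_1)$ holds for all $k\ge1$. Take $k=\lfloor c\sqrt n\rfloor$ with $c$ small, $t=2^kt_0$, and $j$ as in \eqref{eq:final}. For large $n$ we have $n-1-j\ge Ck^2$. So a given vertex at depth $j-1$ of $B_{n-1}$ with one entry is visited by time $t$ with probability at most $(2t)^{-\alpha_0}$.

Finally, fix a vertex $x$ at depth $j$ of $T_n$, below the child $v$ of the root. A chain from the root to $x$ enters $T(v)$ a last time. As in the proof of Lemma \ref{lem:recursion}, except with probability $e^{-t}$, chains of duration at most $t$ use only the first $t^3$ entries of $T(v)$. Therefore
\[
\Prob[\Cov_n\le t]\le\Prob[x\text{ is visited by time }t]\le t^3(2t)^{-\alpha_0}+e^{-t}\to0 .\qedhere
\]
\end{proof}

\section{Some properties of random walks on trees}\label{sec:rw}

\subsection{Crossing a branch}

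Away from the leaves, the depth of a walk in $B_h$ increases by one with probability $d/(d+1)$ and decreases by one otherwise. The top has depth $-1$.

\begin{lemma}\label{lem:depth}
The following hold for a walk in $B_h$, $h\ge1$.
\begin{enumerate}
\item[(a)] From the root, it reaches depth $i\le h$ within $C(i+1)$ steps with probability at least $1/4$.
\item[(b)] From depth $i<h$, it exits within $C(i+1)$ steps with probability at least $d^{-i-1}/4$.
\item[(c)] If $Ch\le s\le d^h$, then from any vertex it exits within $s$ steps with probability at least $csd^{-h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The depth hits $i$ before $-1$ with probability at least $1-1/d\ge1/2$. By Wald's identity, the mean time to hit one of the two is at most $3i$. Now use Markov's inequality.

(b) The map $x\mapsto i-x$ turns a depth path from $0$ to $i+1$ that avoids $-1$ into one from $i$ to $-1$. It multiplies the probability by $d^{-i-1}$. So (b) follows from (a).

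(c) It suffices to start at a leaf. Split the depth process into i.i.d.\ trials, each of which ends at the next visit to depth $h$ or at an exit. A trial has mean duration at most $C'$. By (b), it ends with an exit within $s/2$ steps with probability at least $cd^{-h}$. The first $m=\lfloor s/(4C')\rfloor$ trials take at most $s/2$ steps with probability at least $1/2$. If an exit by time $s/2$ has probability at least $1/4$, we are done. Otherwise each of these $m$ trials is started by time $s/2$, with no earlier exit, with probability at least $1/4$. Summing over the trial in which the exit occurs gives the lower bound $mcd^{-h}/4$.
\end{proof}

\subsection{Hitting a leaf}

\begin{lemma}\label{lem:leaf}
Let $\ell$ be a leaf of $T_n$, let $n\le t\le n^2$, and put $\lambda=t/(2\log_dt)$. Let $p(x)$ be the probability that a walk from $x$ hits $\ell$ within $t$ steps. As $n\to\infty$:
\begin{enumerate}
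\item[(a)] $\sum_xp(x)=(1+o(1))\lambda$;
\item[(b)] $\sum_{x\in U}p(x)\le C\lambda\sqrt{|U|/t}$ for every set $U$;
\item[(c)] $\sum_{x\notin T(w)}p(x)\le C\lambda td^{-H}$ if $w$ is the ancestor of $\ell$ at height $H$;
\item[(d)] at most $C\lambda/(\vartheta^2\log t)$ vertices have $p(x)>\vartheta$;
\item[(e)] $1-p(x)\ge c/\log t$ for $x\ne\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be a walk from $\ell$ with transition matrix $P$, and let $\rho_h$ be its first time at height $h$. The height is a birth and death chain with conductance $d^{-k}$ between $k$ and $k+1$. An excursion from $0$ reaches $h$ with probability at most $Cd^{-h}$, and the mean time to reach $h$ from any lower height is at most $Cd^h$. Hence
\begin{equation}\label{eq:rho}
\Prob[\rho_h\le s]\le Csd^{-h},\qquad\Prob[\rho_h>s]\le2\exp(-csd^{-h}).
\end{equation}
Let $M$ be the maximal height up to time $s$. Given the height process, if $X_s$ is a leaf, it is uniform among the $d^M$ leaves below the ancestor of $\ell$ at height $M$. So \eqref{eq:rho} gives
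\begin{equation}\label{eq:heat}
P^s(\ell,\ell)\le\E d^{-M}\le C/s\qquad(1\le s\le d^n).
\end{equation}
Let $G_t=\sum_{s\le t}P^s(\ell,\ell)$. The mean number of visits to $\ell$ before $\rho_h$ equals the effective resistance $h$. The Markov property yields
\[
h\,\Prob[\rho_h\le t]\le G_t\le h+\Prob[\rho_h\le t]\,G_t .
\]
Taking $h=\lfloor\log_dt\pm2\log_d\log t\rfloor$ and using \eqref{eq:rho}, we get $G_t\sim\log_dt$. The same argument gives $G_{t'}\sim\log_dt$ for $t'=\lfloor t/\log t\rfloor$.

Put $g_t(x)=\sum_{s\le t}P^s(x,\ell)=\sum_{s\le t}P^s(\ell,x)/\deg(x)$. By the strong Markov property,
\begin{equation}\label{eq:sandwich}
g_t(x)/G_t\le p(x)\le g_{t+t'}(x)/G_{t'} .
\end{equation}

(a) We have $\sum_xg_t(x)=\sum_{s\le t}\E[1/\deg(X_s)]$. The root is reached by time $2t$ with probability $o(1)$. The height chain on the nonnegative integers has stationary mass $(d-1)/(2d)$ at $0$. So the time average of $\E[1/\deg(X_s)]$ tends to
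\[
\frac{d-1}{2d}+\frac{d+1}{2d}\cdot\frac1{d+1}=\frac12 .
\]
Now use \eqref{eq:sandwich}.

(b) By the Cauchy--Schwarz inequality and reversibility,
\[
\sum_{x\in U}P^s(\ell,x)/\deg(x)\le\bigl(|U|\,P^{2s}(\ell,\ell)\bigr)^{1/2}.
\]
Sum over $s\le2t$, and use \eqref{eq:heat} and \eqref{eq:sandwich}.

(c) We have $\sum_{x\notin T(w)}g_{2t}(x)\le2t\,\Prob[\rho_H\le2t]$. Use \eqref{eq:rho} and \eqref{eq:sandwich}.

(d) Apply (b) to $U=\{x:p(x)>\vartheta\}$.

(e) Let $h=\lceil\log_d2t\rceil$. Any walk to $\ell$ passes through its parent. From there it reaches the ancestor at height $h$ before $\ell$ with probability $1/h$. By symmetry among the leaves below that ancestor, it then hits $\ell$ within $t$ steps with probability at most $td^{-h}\le1/2$.
\end{proof}

\subsection{Bridges}

Let $D\subset\T$ contain the geodesic $[p,x]$. A \emph{bridge} from $p$ to $x$ in $D$ is a random finite path in $D$ with these endpoints, chosen with probability proportional to $(d+1)^{-\text{length}}$. The reversal of a bridge is a bridge.

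\begin{lemma}\label{lem:bridge}
The range of a bridge from $p$ to $x$ in $D$ is stochastically contained in the range of a simple random walk from $p$ that is conditioned to escape along any given ray extending $[p,x]$.
\end{lemma}

\begin{proof}
Let $p=x_0,\dots,x_m=x$ be the geodesic, and cut both paths at their last visits to these vertices. In both cases we obtain independent loops at the $x_i$, where for $i\ge1$ the loop at $x_i$ avoids $x_{i-1}$. Each loop is chosen with probability proportional to $(d+1)^{-\text{length}}$. For the bridge the loops must also stay in $D$.

To sample the loop of the walk, concatenate independent excursions from $x_i$, and stop just before the first one that hits $x_{i-1}$ or does not return. To sample the loop of the bridge, stop also before the first excursion that leaves $D$. With the same excursions, the second loop is an initial part of the first.
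\end{proof}

\begin{thebibliography}{99}

\bibitem{ARHS} O.~Angel, D.~de la Riva, J.~Hermon and Y.~Shi. Existence and sharpness of the phase transition for the frog model on transitive graphs. arXiv:2512.06640, 2025.

\bibitem{DF} P.~Diaconis and W.~Fulton. A growth model, a game, an algebra, Lagrange inversion, and characteristic classes. \emph{Rend. Sem. Mat. Univ. Politec. Torino}, 49:95--119, 1991.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.}, 343:725--745, 2016.

\bibitem{Hermon} J.~Hermon. Frogs on trees? \emph{Electron. J. Probab.}, 23, 2018.

\bibitem{HJJ16} C.~Hoffman, T.~Johnson and M.~Junge. From transience to recurrence with Poisson tree frogs. \emph{Ann. Appl. Probab.}, 26:1620--1635, 2016.

\bibitem{HJJ17} C.~Hoffman, T.~Johnson and M.~Junge. Recurrence and transience for the frog model on trees. \emph{Ann. Probab.}, 45:2826--2854, 2017.

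\bibitem{HJJcover} C.~Hoffman, T.~Johnson and M.~Junge. Cover time for the frog model on trees. \emph{Forum Math. Sigma}, 7, 2019. arXiv:1802.03428.

\bibitem{HJJspread} C.~Hoffman, T.~Johnson and M.~Junge. Infection spread for the frog model on trees. \emph{Electron. J. Probab.}, 24, 2019. arXiv:1710.05884.

\bibitem{JJ} T.~Johnson and M.~Junge. The critical density for the frog model is the degree of the tree. \emph{Electron. Commun. Probab.}, 21, 2016. arXiv:1607.07914.

\bibitem{KZ} E.~Kosygina and M.~P.~W. Zerner. A zero-one law for recurrence and transience of frog processes. \emph{Probab. Theory Related Fields}, 168:317--346, 2017.

\bibitem{MR} M.~Michelen and J.~Rosenberg. The frog model on Galton--Watson trees. arXiv:1910.02367, 2019.

\bibitem{MW} S.~M\"uller and G.~M. Wiegel. On transience of frogs on Galton--Watson trees. arXiv:2002.12008, 2020.

\end{thebibliography}

\end{document}
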